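\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CT}{\operatorname{CT}}

\title{Recurrence formulas\\ for Macdonald--Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand an arbitrary Koornwinder polynomial, with all six parameters
free, in products of a one-row polynomial and a polynomial having one
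row fewer. This extends the recurrence formula of Lassalle and Schlosser
from type $A$ to the other classical root systems. In type $A$ there is
such a formula for each of the $n$ fundamental weights. We prove that in
type $BC_n$ a formula of hypergeometric type exists only for the last one.
\end{abstract}

\section{Introduction}

Macdonald attached to every root system a family of orthogonal Laurent
polynomials deforming the Weyl characters. Those of types $B$, $C$, $D$
arise by specialization from the polynomials of Koornwinder~\cite{Ko},
which depend on $n$ variables and six parameters, and are indexed by the
partitions with at most $n$ parts.

For the root system $A_n$ and each $1\le k\le n$, Lassalle and
Schlosser~\cite{LS2} gave the expansion of any Macdonald polynomial in
products $P_{r\om_1}P_\mu$, where the weight $\mu$ has no component on the
fundamental weight $\om_k$. For $k=n$ this is their earlier
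inversion~\cite{LS1} of the Pieri formula for Macdonald's symmetric
functions $\mathcal{Q}_\la(q,t)$, which has the shape
\begin{equation}\label{eqLS}
\mathcal{Q}_{(\la_1,\ldots,\la_{m+1})}=\sum_{\ta\in\N^m}c_\ta\,
\mathcal{Q}_{(\la_{m+1}-|\ta|)}\,
\mathcal{Q}_{(\la_1+\ta_1,\ldots,\la_m+\ta_m)}.
\end{equation}

Outside type $A$, expansions of this kind have been obtained, as far as we
know, only for one or two rows. One-row polynomials are treated
in~\cite{KNS,FHNSS,HNS}, the last two papers proving conjectures of
Lassalle~\cite{La1}. For two rows, Lassalle~\cite{La2} found the analogue
of~\eqref{eqLS} in type $C_n$, assuming that long and short roots carry
the same parameter, and he left the case of distinct parameters open.
Masuda~\cite{Mas} obtained the direct one-row Pieri formula for Koornwinder
polynomials. Explicit formulas of other kinds can be found
in~\cite{Ok,Ra,DE,CGR}.

Our aim is to settle the problem for Koornwinder polynomials $Q_\la$ of
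any shape, in any rank, with no relation between the parameters. We prove
(Theorem~\ref{theorec} and its corollary)
\begin{equation}\label{eqmain}
Q_{(\la_1,\ldots,\la_{m+1})}=\sum_{r\in\N}\ \sum_{\ta\in\Z^m}
c_{\ta,r}\,Q_{(r)}\,Q_{(\la_1+\ta_1,\ldots,\la_m+\ta_m)},
\qquad r+\sum_{i}|\ta_i|\le\la_{m+1},
\end{equation}
where $c_{\ta,r}$ is an explicit finite multiple sum of products. The
component of highest degree of~\eqref{eqmain} is~\eqref{eqLS}.

Formula~\eqref{eqmain} with $m+1=n$ corresponds to $k=n$, and one would
like to have it for every $k$, as in type $A$. This turns out to be
impossible. For each $k<n$ the products in question still give a basis,
but already for symplectic characters the coefficients depend on the
greatest common divisor of two integers. We deduce that they are not
multiple $q$-hypergeometric sums (Theorem~\ref{theoneg}).

We do not follow the operator method of~\cite{LS1}. Instead we write
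$Q_\la$ as the constant term of a Cauchy kernel multiplied by a formal
eigenfunction of Koornwinder's operator, in which $t$ is replaced by $q/t$.
The recurrence then comes from a branching rule for this eigenfunction.
The idea is suggested by Shiraishi's raising operator conjecture in type
$A$~\cite{Sh} and by the symmetry $t\leftrightarrow q/t$ of Noumi and
Shiraishi~\cite{NS}; see also~\cite{Ch} for integral powers of $q$ and
general root systems. We rely on three published results: van Diejen's
Pieri formula, the branching formula of van Diejen and Emsiz, and the kernel
identity of Komori, Noumi and Shiraishi.

These results are stated in Section~\ref{secko}, together with our
notation. Section~\ref{secbr} establishes the branching rule for formal
eigenfunctions, and Section~\ref{secrec} derives the recurrence formula from
it. Examples follow in Section~\ref{secex}, and the case $k<n$ is the subject
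of Section~\ref{secneg}. A final remark answers the question which
closes~\cite{LS2}. The Appendix gives the underlying matrix inverse.

\section{Koornwinder polynomials}\label{secko}

Let $0<q<1$ and $t,t_0,t_1,t_2,t_3>0$ be algebraically independent over
$\mathbb{Q}$. A \emph{parameter monomial} is a product of rational powers of
these six numbers. Put
\[\eta=(q/t)^{1/2},\qquad \al=\hat t_0=(t_0t_1t_2t_3/q)^{1/2},\qquad
\hat t_l=t_0t_l/\al\quad(l=1,2,3).\]
Products over $l$ run from $0$ to $3$. We write
$(z;q)_\infty=\prod_{j\ge0}(1-q^jz)$ and, for $h\in\N$,
\[\{z\}=z+z^{-1},\quad [z]=z^{-1/2}-z^{1/2},\quad
[z]_h=[z][qz]\cdots[q^{h-1}z],\quad [z]_{-h}=1/[q^{-h}z]_h.\]
For $\ta\in\Z^m$ and $u=(u_1,\ldots,u_m)$ we set $|\ta|=\sum\ta_i$,
$\|\ta\|=\sum|\ta_i|$, $q^\ta u=(q^{\ta_i}u_i)_i$ and $e(u)=\sum\{u_i\}$.

Let $\mathcal{A}$ be the algebra of Laurent polynomials in
$x=(x_1,\ldots,x_n)$ which are invariant under the group $W$ of permutations
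and inversions of the variables. Let $T_i$ be the shift $x_i\mapsto qx_i$,
and
\[A_i^+(x)=\frac{\prod_l[t_lx_i]}{[x_i^2][qx_i^2]}
\prod_{j\ne i}\frac{[tx_ix_j][tx_i/x_j]}{[x_ix_j][x_i/x_j]},\qquad
A_i^-(x)=A_i^+(x^{-1}).\]
We normalize Koornwinder's operator as
\[L=\sum_{i=1}^n\big(A_i^+T_i+A_i^-T_i^{-1}\big)+A^0,\qquad
A^0=\sum_{i=1}^n\big(\{\al t^{n-i}\}-A_i^+-A_i^-\big).\]
For $\la\in\Z^n$ put $s_i(\la)=\al t^{n-i}q^{\la_i}$. The numbers
$e(s(\la))$, $\la\in\Z^n$, are pairwise distinct. For a partition
$\la=(\la_1,\ldots,\la_n)$, the Koornwinder polynomial $P_\la\in\mathcal{A}$
is the orbit-sum of $x^\la$ plus terms lower in the dominance order, and
satisfies $LP_\la=e(s(\la))P_\la$.

Let $\mathcal{P}_\la$, $\mathcal{Q}_\la=b_\la(q,t)\mathcal{P}_\la$ and
$g_r=\mathcal{Q}_{(r)}$ be the symmetric functions of~\cite[Chapter~VI]{Ma}.
We put $Q_\la=b_\la(q,t)P_\la$, and $P_\la=Q_\la=0$ if the multi-integer
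$\la$ is not a partition. We also need
\[G(y)=\sum_{r\ge0}G_r\,y^r=\prod_{i=1}^n
\frac{(tyx_i;q)_\infty\,(ty/x_i;q)_\infty}
{(yx_i;q)_\infty\,(y/x_i;q)_\infty},\]
with $G_r=0$ for $r<0$. The component of highest degree of $G_r$ is $g_r(x)$.

Two other sets of parameters will occur, with $q$ unchanged:
\[\tilde t=t,\quad \tilde t_l=(qt)^{1/2}/t_l,\qquad\qquad
t^\vee=q/t,\quad t_l^\vee=\eta t_l=q/\tilde t_l.\]
Thus $\tilde\al=t/\al$ and $\al^\vee=q\al/t$. A tilde or a $\vee$ on any
object means that it is formed with these parameters.

\subsection{Pieri formula}

Write $\langle z;t\rangle_h=\prod_{j=0}^{h-1}(\{z\}-\{t_0t^j\})$, and define
$\mathcal{E}_r\in\mathcal{A}$ by
\[\prod_{i=1}^n(\{z\}-\{x_i\})=
\sum_{r=0}^n(-1)^r\,\mathcal{E}_r(x)\,\langle z;t\rangle_{n-r}.\]
Let $f(z)=[tz]/[z]$ and $w(z)=\prod_l[\hat t_lz]/([z^2][qz^2])$. Take
$\si=(\si_1,\ldots,\si_n)$ and $\ep,\ep'\in\{0,\pm1\}^n$ with disjoint
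supports $J$ and $I$. With $\xi_j=\si_j^{\ep_j+\ep'_j}$, define
\begin{align*}
V_\ep&=\prod_{j\in J}w(\xi_j)
\prod_{\substack{j,j'\in J\\ j<j'}}f(\xi_j\xi_{j'})f(q\xi_j\xi_{j'})
\prod_{j\in J,\ h\notin J}f(\xi_j\si_h)f(\xi_j/\si_h),\\
U_{\ep\ep'}&=\prod_{i\in I}w(\xi_i)
\prod_{\substack{i,i'\in I\\ i<i'}}f(\xi_i\xi_{i'})f(1/q\xi_i\xi_{i'})
\prod_{i\in I,\ h\notin I\cup J}f(\xi_i\si_h)f(\xi_i/\si_h),\\
p_\ep&=\prod_i\frac{\prod_l[\hat t_l\si_i]_{\ep_i}}{[\si_i^2]_{2\ep_i}}
\prod_{i<j}\frac{[t\si_i\si_j]_{\ep_i+\ep_j}[t\si_i/\si_j]_{\ep_i-\ep_j}}
{[\si_i\si_j]_{\ep_i+\ep_j}[\si_i/\si_j]_{\ep_i-\ep_j}}.
\end{align*}
Van Diejen's Pieri formula~\cite{D,Sa}, in the form recalled
in~\cite[Section~2.2]{DE}, is
\begin{equation}\label{eqpieri}
\mathcal{E}_r\,P_\la=\sum_{\substack{\ep,\ep'\\ |I|+|J|=r}}(-1)^{|I|}\,
\frac{V_\ep\,U_{\ep\ep'}}{p_\ep}\,P_{\la+\ep},\qquad \si=s(\la).
\end{equation}
Equivalently,
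$\prod_i(1-yx_i)(1-y/x_i)\,P_\la=\sum_\ep E_\ep(y;s(\la))\,P_{\la+\ep}$, with
\begin{equation}\label{eqE}
E_\ep(y;\si)=(-1)^{|J|}\,\frac{V_\ep}{p_\ep}\,
\sum_{\ep'}U_{\ep\ep'}\;y^n\langle y;t\rangle_{n-|I|-|J|}.
\end{equation}
This is a polynomial in $y$, divisible by $y^{\|\ep\|}$.

\subsection{Branching formula}

Let $(N,\la_1,\ldots,\la_m)$ be a partition, $m\ge0$, and
$\la=(\la_1,\ldots,\la_m)$. For a partition $\mu\subset(N^m)$ with conjugate
$\mu'$, put $\mu^*=(m-\mu'_N,\ldots,m-\mu'_1)$. Let $c_r(\mu,\la)$ be the
coefficient of $P_{\la^*}$ in $\mathcal{E}_rP_{\mu^*}$, \emph{in $N$
variables and with $q$ and $t$ interchanged}. Using Mimachi's dual Cauchy
identity~\cite{Mi}, van Diejen and Emsiz~\cite[Theorem~1]{DE} proved
\begin{equation}\label{eqDE}
P_{(N,\la)}(z_0,z_1,\ldots,z_m)=\sum_{\mu\subset(N^m)}\sum_{r=0}^N
(-1)^{r+|\la|-|\mu|}\,c_r(\mu,\la)\,\langle z_0;q\rangle_{N-r}\,
P_\mu(z_1,\ldots,z_m).
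\end{equation}

\subsection{Kernel identity}

Write $t=q^\zeta$. For $m\le n$ and $z=(z_1,\ldots,z_m)$ let
$\Pi_m=\prod_{i=1}^m z_i^{-n\zeta}\,G(\eta/z_i)$. In our normalization, the
identity of Komori, Noumi and Shiraishi
\cite[Theorem~2.5(1) and Section~4]{KNS} reads
\begin{equation}\label{eqker}
L_x\,\Pi_m=\Big(\tilde L_z+\sum_{i=m+1}^n\{\al t^{n-i}\}\Big)\Pi_m,
\end{equation}
where $L_x$ acts on the $n$ variables $x$, and $\tilde L_z$ on the $m$
variables $z$.

\section{Formal eigenfunctions}\label{secbr}

Let $\mathcal{R}_m=\mathbb{R}[[z_2/z_1,\ldots,z_m/z_{m-1},1/z_m]]$. It consists
of the series in those $z^{-\ba}$, $\ba\in\Z^m$, for which all partial sums
$\ba_1+\cdots+\ba_j$ are non-negative. In $m$ variables the coefficients
$A_i^\pm$ and $A^0$ have expansions in $\mathcal{R}_m$, with constant terms
$(\al t^{m-i})^{\pm1}$ and $0$.

We call a sequence $u=(u_1,\ldots,u_m)$ of parameter monomials
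\emph{regular} if none of $u_i^2$, $u_iu_j$, $u_i/u_j$ $(i\ne j)$ is a
rational power of $q$. Then $e(q^{-\ba}u)\ne e(u)$ for $\ba\ne0$. Define
$\nu\in\mathbb{R}^m$ by $u_i=\al t^{m-i}q^{\nu_i}$. Since
$Lz^{\nu-\ba}=z^{\nu-\ba}(e(q^{-\ba}u)+\cdots)$, there is a unique series
\[\Phi_u(z)=z^\nu(1+\cdots)\in z^\nu\mathcal{R}_m
\qquad\text{with}\qquad L\Phi_u=e(u)\Phi_u.\]
This is the Harish-Chandra series of $L$, see~\cite{LeS}. Its coefficients
are rational functions of $u$, finite at all regular points. If $\nu$ is a
partition, uniqueness gives $\Phi_u=P_\nu$.

Partitions whose parts differ from each other and from $0$ by more than a
given bound will be called \emph{sparse}. The corresponding points $u$ are
Zariski dense. So an identity between rational functions of the
$u_i^{1/2}$ which holds at these points holds at every point where its terms
are finite.

For instance, the factors $[\hat t_l\si_i]_h$ and
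$[t\si_i\si_j^{\pm1}]_h$ of $p_\ep$ with $h>0$ also occur in $V_\ep$. Hence
$E_\ep(y;u)$ is finite for regular $u$, and comparing coefficients
in~\eqref{eqpieri} gives
\begin{equation}\label{eqpieriPhi}
\prod_{i=1}^m(1-yz_i)(1-y/z_i)\;\Phi_u=
\sum_{\ep\in\{0,\pm1\}^m}E_\ep(y;u)\,\Phi_{q^\ep u}.
\end{equation}

Formula~\eqref{eqDE} cannot be continued in this way as it stands, because
its number of factors grows with $N$. We now put it in a form which can.

Let $u=(u_0,u_1,\ldots,u_m)$, $\ta\in\Z^m$, $\mathcal{I}=\{-m,\ldots,m\}$ and
$\ka\in\N^{\mathcal{I}}$. We agree that $\ta_0=0$, and that $\ta_{-i}=-\ta_i$,
$u_{-i}=1/u_i$ for $1\le i\le m$. The symbols $|\ta|$ and $\|\ta\|$ still
refer to $\ta_1,\ldots,\ta_m$. For $i\in\mathcal{I}$ put
\[\ta_i^+=\max(\ta_i,0),\quad d_i=\ta_i^++\ka_i,\quad
v_i=q^{\ta_i}u_i,\quad a_i=q^{-\ta_i^+}v_i,\quad b_i=q^{-d_i}v_i.\]
With $(\tau_0,\tau_1,\tau_2,\tau_3)=(q/\al,\hat t_1,\hat t_2,\hat t_3)$, define
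\begin{multline*}
\Gamma_\ta(u)=\prod_{i=1}^m
\frac{[qu_0u_i/t]_{\ta_i}\,[qu_0/tu_i]_{-\ta_i}\prod_l[\tau_lu_i]_{\ta_i}}
{[qu_i^2]_{2\ta_i}}\\
\times\prod_{1\le i<j\le m}
\frac{[qu_iu_j/t]_{\ta_i+\ta_j}\,[qu_i/tu_j]_{\ta_i-\ta_j}}
{[qu_iu_j]_{\ta_i+\ta_j}\,[qu_i/u_j]_{\ta_i-\ta_j}},
\end{multline*}
and, with $i$ and $j$ running over $\mathcal{I}$,
\begin{multline}\label{eqD}
D_{\ta\ka}(u)=\frac1{\Gamma_\ta(u)}\,
\prod_i\frac{\prod_l[\tau_lb_i]_{d_i}}{[qa_i^2]_{\ta_i^+}}\,
\prod_{i<j}[qb_ib_j/t]_{d_i+d_j}\,[b_ib_j]_{\ka_i+\ka_j}\\
\times\prod_{\substack{i<j\\ i+j\ne0}}
\frac{[qv_ia_j]_{\ta_j^+}}{[qa_ia_j]_{\ta_j^+}}\,
\prod_{i,j}\frac1{[qa_i/a_j]_{\ta_i^+}\,[qb_i/b_j]_{\ka_i}\,[b_ia_j]_{\ka_i}}.
\end{multline}
Finally, with $\rho=u_0/(\al t^m)$, let
\begin{gather}
\varphi_r(y)=y^r\,
\frac{(t_0y;q)_\infty\,(q^{r+1}y/t_0\rho;q)_\infty}
{(qy/t_0;q)_\infty\,(q^{-r}t_0\rho y;q)_\infty},\notag\\
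B_\ta(y;u)=\sum_{j\ge\|\ta\|}B_{\ta,j}(u)\,y^j=
\sum_{\ka\in\N^{\mathcal{I}}}D_{\ta\ka}(u)\,\varphi_{\|\ta\|+|\ka|}(y).
\label{eqB}
\end{gather}
Each $B_{\ta,j}$ is a finite sum, and the coefficients of $\varphi_r$ are
Laurent polynomials in $\rho$, given by the $q$-binomial theorem.

\medskip
\noindent\textit{Remark.} The factors in the numerator of $\Gamma_\ta$ cause
no poles. Indeed $d_i\ge\ta_i$, and
\[\frac{[\tau_lb_i]_{d_i}}{[\tau_lu_i]_{\ta_i}}=[\tau_lb_i]_{d_i-\ta_i},\qquad
\frac{[qb_ib_j/t]_{d_i+d_j}}{[qu_iu_j/t]_{\ta_i+\ta_j}}
=[qb_ib_j/t]_{d_i+d_j-\ta_i-\ta_j}.\]
Up to sign, the remaining denominators are $[q^h]$ with $h\ne0$, $[q^hu_i^2]$
and $[q^hu_iu_j^{\pm1}]$ with $0\le i<j\le m$. So $D_{\ta\ka}(u)$ is finite for
regular $u$.

\begin{Theorem}\label{theobr}
Let $u=(u_0,u')$ be regular, where $u'=(u_1,\ldots,u_m)$, and let
$q^{\nu_0}=u_0/(\al t^m)$. Then
\[\Phi_u(z_0,z_1,\ldots,z_m)=z_0^{\nu_0}\sum_{\ta\in\Z^m}
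B_\ta(1/z_0;u)\,\Phi_{q^\ta u'}(z_1,\ldots,z_m).\]
\end{Theorem}

\begin{proof}
Fix $R\in\N$. It suffices to compare the coefficients of $z_0^{\nu_0-j}$,
$j\le R$, when $\nu=(N,\la_1,\ldots,\la_m)$ is a partition which is sparse
with respect to $R$. We use~\eqref{eqDE}. Since $\rho=q^N$, we have
$\langle z_0;q\rangle_{N-r}=z_0^N\varphi_r(1/z_0)$, so only $r\le R$ matters.

Write $\mu=\la+\ta$ and compute $c_r(\mu,\la)$ by~\eqref{eqpieri}. We index
the $N$ variables by the columns $c=1,\ldots,N$, which reverses their order.
As $q$ and $t$ are interchanged, in this proof
\begin{gather*}
\si_c=\eta\al\,q^{c-1}t^{m-\mu'_c},\qquad \ep_c=\mu'_c-\la'_c,\\
f(z)=\frac{[qz]}{[z]},\qquad
w(z)=\frac{[\eta\al z]\,[\hat t_1z/\eta]\,[\hat t_2z/\eta]\,[\hat t_3z/\eta]}
{[z^2][tz^2]}.
\end{gather*}
We have $|J|=\|\ta\|$ and $r=|I|+|J|$, so the signs in~\eqref{eqpieri}
and~\eqref{eqDE} cancel. No denominator in $V_\ep$ or $U_{\ep\ep'}$ vanishes.
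We shall show that the $\ep'$ which can contribute correspond to the
$\ka\in\N^{\mathcal{I}}$ with $|\ka|=|I|$, and that
$V_\ep U_{\ep\ep'}/p_\ep=D_{\ta\ka}(u)$.

\smallskip
\emph{Step 1: the summation range.} Put $\mu_0=N$, $\mu_{m+1}=0$. For
$0\le i\le m$ let block $i$ be the set of columns $\mu_{i+1}<c\le\mu_i$. Read
from the right end of block $i$, the $\si_c$ are
$\eta v_i/q,\ \eta v_i/q^2,\ldots$. For $i\ge1$, read from the left end of
block $i-1$, the $1/\si_c$ are $\eta v_{-i}/q,\ \eta v_{-i}/q^2,\ldots$. We
have $\ep_c=1$ on the last $\ta_i^+$ columns of block $i$, $\ep_c=-1$ on the
first $\ta_{-i}^+$ columns of block $i-1$, and $\ep_c=0$ elsewhere.

Let $c,c+1\notin J$ lie in the same block. If $\ep'_c=1\ne\ep'_{c+1}$, or if
$\ep'_{c+1}=-1\ne\ep'_c$, then $U_{\ep\ep'}$ contains the factor
$f(\si_c/\si_{c+1})=f(1/q)=0$. If $\ep'_1=-1$, it contains
$w(1/\eta\al)=0$. So we may assume that, after removal of $J$, we have
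$\ep'_c=1$ on the last $\ka_i$ columns of block $i$ $(0\le i\le m)$,
$\ep'_c=-1$ on the first $\ka_{-i}$ columns of block $i-1$ $(1\le i\le m)$,
and $\ep'_c=0$ elsewhere. By sparseness, every $(\ta,\ka)$ with
$\|\ta\|+|\ka|\le R$ occurs exactly once.

\smallskip
\emph{Step 2: the product $V_\ep U_{\ep\ep'}$.} For an integral linear
combination $F=\sum n_MM$ of parameter monomials, in which $1$ has
non-negative multiplicity, put $\Omega(F)=\prod[M]^{n_M}$. Thus
$\Omega\big((M-q^hM)/(1-q)\big)=[M]_h$. A bar denotes inversion of all
monomials. If $F$ is a sum of monomials, $e_2[F]$ and $h_2[F]$ denote their
second elementary and complete symmetric functions. With sums over
$\mathcal{I}$, put
\begin{gather*}
X_i=\frac{a_i-v_i}{1-q},\qquad Y_i=\frac{b_i-a_i}{1-q},\qquad
X=\sum X_i,\qquad Y=\sum Y_i,\qquad Z=X+Y,\\
S=\sum v_i,\qquad a=\sum a_i,\qquad b=\sum b_i,
\end{gather*}
and $\tau=\tau_0+\tau_1+\tau_2+\tau_3$. By Step~1,
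$\sum_{c\in J}\xi_c=\eta X$ and $\sum_{c\in I}\xi_c=\eta Y$. Summing a
geometric series on each block gives
\[(q-1)\sum_{c=1}^N(\si_c+\si_c^{-1})=\eta\,(t/\al-\al+S-t\bar S).\]
Inserting this in the definitions, we find $V_\ep U_{\ep\ep'}=\Omega(F)$ with
\begin{multline*}
F=(\tau+\eta^2S-q\bar S)Z+(1-q)\big(\eta^2(X^2+XY+Y^2)+Z\bar X+Y\bar Y\big)\\
+\eta^2\big((1+t)(qe_2[X]-h_2[X])+(q+t/q)e_2[Y]-(1+t)h_2[Y]\big).
\end{multline*}
Now $\eta^2t=q$, $X^2=e_2[X]+h_2[X]$ and likewise for $Y$,
$(1-q)\bar X=q(\bar S-\bar a)$ and $(1-q)\bar Y=q(\bar a-\bar b)$. Hence
\begin{multline*}
F=\tau Z-q(\bar aX+\bar bY)+\eta^2\big(SZ+e_2[Z]-qh_2[Z]\big)\\
+\big(e_2[Y]-qh_2[Y]\big)+q\big(qe_2[X]-h_2[X]\big).
\end{multline*}
For a string $\Sigma=M+qM+\cdots+q^{h-1}M$ one has
$e_2[\Sigma]-qh_2[\Sigma]=-q^hM\Sigma$ and
$qe_2[\Sigma]-h_2[\Sigma]=-M\Sigma$. Therefore
\begin{align*}
SZ+e_2[Z]-qh_2[Z]&=\sum_{i<j}\frac{b_ib_j-v_iv_j}{1-q},\\
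e_2[Y]-qh_2[Y]&=\sum_{i<j}\frac{b_ib_j-a_ia_j}{1-q}-aY,\\
qe_2[X]-h_2[X]&=\sum_{i<j}(v_i-a_i)X_j-\sum_ia_iX_i.
\end{align*}
In the last line the pairs with $i+j=0$ contribute nothing, since
$X_iX_{-i}=0$. Comparing with~\eqref{eqD}, we get
$\Omega(F)=\Gamma_\ta(u)D_{\ta\ka}(u)$.

\smallskip
\emph{Step 3: the factor $p_\ep$.} It remains to show $p_\ep=\Gamma_\ta(u)$.
Both sides are multiplicative when shifts are composed, because
$[z]_{h+h'}=[z]_h[q^hz]_{h'}$ (with base $t$ in the case of $p_\ep$). So we may
assume that $\ta$ is the $i$-th unit vector. Then $J=\{c\}$ with $c=\mu_i$,
$\si_c=\eta u_i$, and $p_\ep$ is the product of the following four
expressions. They are evaluated by telescoping on each block, with
$1\le j\le m$:
\begin{align*}
w(\si_c)&=\frac{[q\al u_i/t]\,[\tau_1u_i][\tau_2u_i][\tau_3u_i]}
{[qu_i^2/t]\,[qu_i^2]},\\
\prod_{c'\ne c}f(\si_c\si_{c'})&=
\frac{[qu_0u_i/t]\,[qu_i^2/t]}{[q\al u_i/t]\,[q^2u_i^2]}
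\prod_{j\ne i}\frac{[qu_iu_j/t]}{[qu_iu_j]},\\
\prod_{c'<c}f(\si_c/\si_{c'})&=\frac{[\tau_0u_i]}{[q]}
\prod_{j>i}\frac{[qu_i/tu_j]}{[qu_i/u_j]},\\
\prod_{c'>c}f(\si_{c'}/t\si_c)^{-1}&=\frac{[q]}{[u_0/tu_i]}
\prod_{j<i}\frac{[u_j/u_i]}{[u_j/tu_i]}.
\end{align*}
Their product is $\Gamma_\ta(u)$.
\end{proof}

\section{A recurrence formula}\label{secrec}

Let
$\delta(z)=\prod_{i=1}^m(z_i-1/z_i)\prod_{i<j}(\{z_i\}-\{z_j\})$ be the Weyl
denominator of type $C_m$. For a series in $z^\ga\mathcal{R}_m$ with
$\ga\in\Z^m$, let $\CT$ denote the constant term.

\begin{Lemma}\label{lemadj}
If $F\in z^\nu\mathcal{R}_m$ and $H\in z^{\nu'}\mathcal{R}_m$ with
$\nu+\nu'\in\Z^m$, then
\[\CT\big((\tilde LF)\,\delta H\big)=\CT\big(F\,\delta\,L^\vee H\big).\]
\end{Lemma}

\begin{proof}
The constant term is invariant under $T_i$. From $[1/z]=-[z]$ we get
\[T_i\tilde A_i^-=\frac{\prod_l[t_l^\vee z_i]}{[q^2z_i^2][qz_i^2]}
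\prod_{j\ne i}\frac{[t^\vee z_iz_j][t^\vee z_i/z_j]}{[qz_iz_j][qz_i/z_j]},
\qquad
\frac{T_i\delta}{\delta}=\frac{[q^2z_i^2]}{[z_i^2]}
\prod_{j\ne i}\frac{[qz_iz_j][qz_i/z_j]}{[z_iz_j][z_i/z_j]}.\]
Thus $T_i(\tilde A_i^-\delta)=\delta\,(A_i^+)^\vee$. Inverting the variables
gives $T_i^{-1}(\tilde A_i^+\delta)=\delta\,(A_i^-)^\vee$.

It remains to prove $\tilde A^0=(A^0)^\vee$. Both are $W$-invariant rational
functions with at most simple poles. The poles on $z_i^2=1$ and
$z_i=z_j^{\pm1}$ cancel by invariance. On $qz_i^2=1$ we have
$t_l^\vee z_i=1/(\tilde t_lz_i)$ and
$t^\vee z_iz_j^{\pm1}=1/(tz_iz_j^{\mp1})$, so that $\tilde A_i^+$ and
$(A_i^+)^\vee$ have the same residue there. The case $qz_i^{-2}=1$ is
symmetric. Hence $\tilde A^0-(A^0)^\vee$ is a $W$-invariant Laurent
polynomial. It lies in $\mathcal{R}_m$ and has no constant term, so it is zero.
\end{proof}

For regular $u=(u_1,\ldots,u_m)$ we put $\Psi_u=\delta\,\Phi_u^\vee$. Its
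leading monomial is $z^\nu$ with
\begin{equation}\label{eqlead}
q^{\nu_i}=u_i\,t^{m+1-i}/\al.
\end{equation}
For $\la\in\Z^m$, $m\le n$, let $u(\la)=(s_m(\la),\ldots,s_1(\la))$, where
still $s_i(\la)=\al t^{n-i}q^{\la_i}$. This sequence is regular, and the
leading monomial of $\Psi_{u(\la)}$ is $\prod_iz_i^{n\zeta+\la_{m+1-i}}$. We
obtain the following raising operator formula.

\begin{Theorem}\label{theoraise}
For $m\le n$ and any $\la\in\Z^m$ we have
$\CT\big(\Psi_{u(\la)}\,\Pi_m\big)=\eta^{|\la|}\,Q_\la$.
\end{Theorem}

\begin{proof}
Write $F_\la=\eta^{-|\la|}\CT(\Psi_{u(\la)}\Pi_m)$. If $\Psi_{u(\la)}$ is its
leading monomial times $\sum_\ba\psi_\ba z^{-\ba}$, then
\begin{equation}\label{eqF}
F_\la=\sum_\ba\psi_\ba\,\eta^{-|\ba|}\prod_{i=1}^mG_{\la_{m+1-i}-\ba_i},
\qquad\psi_0=1.
\end{equation}
The partial sums of $\ba$ are non-negative, so the sum is finite and
$F_\la\in\mathcal{A}$. By~\eqref{eqker} and Lemma~\ref{lemadj},
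\[L_xF_\la=\Big(e(u(\la))+\sum_{i>m}\{\al t^{n-i}\}\Big)F_\la
=e(s(\la))\,F_\la,\]
where $\la$ is completed by zeros. If $\la$ is not a partition, this number
is not an eigenvalue of $L$ on $\mathcal{A}$, and $F_\la=0$. Otherwise
$F_\la=cP_\la$ for some constant $c$.

We compare the homogeneous components of degree $|\la|$. That of $P_\la$ is
$\mathcal{P}_\la(x)$ plus a combination of the $\mathcal{P}_\mu(x)$ with
$\mu<\la$. That of $F_\la$ comes from the terms of~\eqref{eqF} with
$|\ba|=0$. It is $g_{\la_1}\cdots g_{\la_m}$ plus a combination of products
$g_{\mu_1}\cdots g_{\mu_m}$ with $\mu>\la$. By the Cauchy
identity~\cite[VI.4]{Ma}, such a product is $\mathcal{Q}_\mu$ plus a
combination of higher $\mathcal{Q}$'s. Therefore $c=b_\la(q,t)$, and the
component of highest degree of $Q_\la$ is $\mathcal{Q}_\la(x)$.
\end{proof}

For $u=(u_0,u')=(u_0,u_1,\ldots,u_m)$ and $\ta\in\Z^m$, we define
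\begin{equation}\label{eqC}
C_\ta(y;u)=\sum_{j\ge\|\ta\|}C_{\ta,j}(u)\,y^j=
(1-y^2)\sum_{\ep\in\{0,\pm1\}^m}
B^\vee_{\ta-\ep}(y;u)\;E^\vee_\ep(y;q^{\ta-\ep}u').
\end{equation}
Here $B^\vee$ and $E^\vee$ are the explicit sums~\eqref{eqB} and~\eqref{eqE},
the latter in $m$ variables, with $(t,t_l)$ replaced by $(q/t,\eta t_l)$. We
can now state the recurrence formula.

\begin{Theorem}\label{theorec}
Let $0\le m<n$ and let $\la=(\la_1,\ldots,\la_{m+1})$ be a partition. Put
\[u_i=\al\,t^{n-m-1+i}\,q^{\la_{m+1-i}}\qquad(0\le i\le m).\]
Then
\[Q_\la=\sum_{j=0}^{\la_{m+1}}\ \sum_{\substack{\ta\in\Z^m\\ \|\ta\|\le j}}
\eta^{|\ta|-j}\,C_{\ta,j}(u)\;G_{\la_{m+1}-j}\;Q_{\mu},\qquad
\mu=(\la_1+\ta_m,\ldots,\la_m+\ta_1).\]
\end{Theorem}

\begin{proof}
With $y=1/z_0$ and $z=(z_1,\ldots,z_m)$ we have
\[\delta(z_0,z)=z_0^{m+1}(1-y^2)\prod_{i=1}^m(1-yz_i)(1-y/z_i)\;\delta(z).\]
Apply Theorem~\ref{theobr} and then~\eqref{eqpieriPhi}, both with the
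parameters $\vee$. For any regular $u$ this gives
\begin{equation}\label{eqPsi}
\Psi_u(z_0,z)=z_0^{\nu_0}\sum_{\ta\in\Z^m}C_\ta(y;u)\,\Psi_{q^\ta u'}(z),
\qquad q^{\nu_0}=u_0t^{m+1}/\al.
\end{equation}
In our case $u=u(\la)$, $\nu_0=n\zeta+\la_{m+1}$ and $q^\ta u'=u(\mu)$.
Multiply~\eqref{eqPsi} by $\Pi_{m+1}=z_0^{-n\zeta}G(\eta y)\,\Pi_m$ and take
the constant term. Theorem~\ref{theoraise}, used on both sides, yields
\[\eta^{|\la|}Q_\la=\sum_{\ta,j}C_{\ta,j}(u)\,
\eta^{\la_{m+1}-j}G_{\la_{m+1}-j}\;\eta^{|\mu|}Q_\mu.\qedhere\]
\end{proof}

Iterating Theorem~\ref{theorec} expresses every Koornwinder polynomial in
terms of the $G_r$. To reach the form~\eqref{eqmain}, let $\tilde B_j(u_0)$ be
the coefficient of $y^j$ in~\eqref{eqB} for $m=0$, formed with the parameters
$\tilde t_l$.

\begin{Coro}
With the notation of Theorem~\ref{theorec},
\[Q_\la=\sum_{r=0}^{\la_{m+1}}\sum_{\ta\in\Z^m}\eta^{|\ta|+r-\la_{m+1}}
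\Bigg(\sum_{j=\|\ta\|}^{\la_{m+1}-r}C_{\ta,j}(u)\,
\tilde B_{\la_{m+1}-r-j}\big(q^{-r}t^{1-n}/\al\big)\Bigg)Q_{(r)}\,Q_\mu.\]
\end{Coro}

\begin{proof}
By~\eqref{eqker}, the coefficient of $Q_\ga$ in $\Pi_1$ is a formal
eigenfunction of $\tilde L$, with eigenvalue
$e(s(\ga))-\sum_{i>1}\{\al t^{n-i}\}$. If it is non-zero, with leading
monomial $z_1^{-n\zeta-r}$, this eigenvalue equals $\{\al t^{n-1}q^r\}$. So
$\ga=(r)$. The leading coefficient is $\eta^r$, because $G_r$ and $Q_{(r)}$
have the same component of highest degree. By Theorem~\ref{theobr} with $m=0$,
\[G_h=\sum_{r=0}^h\eta^{r-h}\,
\tilde B_{h-r}\big(q^{-r}t^{1-n}/\al\big)\,Q_{(r)}.\]
Substitute this in Theorem~\ref{theorec}.
\end{proof}

\noindent\textit{Remark.} The terms of degree $|\la|$ in
Theorem~\ref{theorec} are those with $\ta\in\N^m$ and $j=|\ta|$. They give the
expansion~\eqref{eqLS}. Since the products occurring there are linearly
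independent, the coefficients are those of~\cite{LS1}.

\smallskip
\noindent\textit{Remark.} The denominators being explicit, the parameters may
be specialized wherever none of them vanishes. This includes the Macdonald
polynomials of types $C_n$ and $B_n$, indexed by partitions. For these,
$(t_0,t_1,t_2,t_3)$ is respectively $(\pm T^{1/2},\pm(qT)^{1/2})$ and
$(T,-1,\pm q^{1/2})$, with $T$ generic or $T=t$. It also includes $T=1$, which
is type $D_n$ (if $\la_n>0$, then $P_\la$ is the sum of two polynomials of
type $D_n$). In that case regularity fails only through $u_0=q^{\la_n}$, when
$m+1=n$. But $u_0^2$ enters a denominator only in
$[q^{-\ka_0}u_0^2]_{\ka_0}$, which is non-zero as $\ka_0\le\la_n$.

\section{Examples}\label{secex}

\subsection{Two rows}

For $m=1$ we have $u_0=\al t^{n-2}q^{\la_2}$, $u_1=1/u_{-1}=\al t^{n-1}q^{\la_1}$
and $(\tau_l^\vee)=(t/\al,\hat t_1,\hat t_2,\hat t_3)$. The terms with $j\le1$
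in Theorem~\ref{theorec} are
\[Q_{(\la_1,\la_2)}=G_{\la_2}Q_{(\la_1)}+G_{\la_2-1}
\big(c_+Q_{(\la_1+1)}+c_0\,Q_{(\la_1)}+c_-Q_{(\la_1-1)}\big)+\cdots,\]
where, with $\rho=t^nq^{\la_2-2}$,
\begin{align*}
c_+&=\frac{t-1}{1-q}\,\frac{1-q^{\la_1-\la_2+2}}{1-tq^{\la_1-\la_2+1}},\\
c_-&=\frac{t-1}{1-q}\,\frac{1-tu_0u_1/q^2}{1-u_0u_1/q}\,
\frac{\prod_l[\tau_l^\vee/u_1][\tau_l^\vee u_1/q]}
{[u_1^2]\,[u_1^2/q]^2\,[u_1^2/q^2]},\\
\eta\,c_0&=\frac{\rho-1}{1-q}\Big(\eta t_0+\frac{q}{\eta t_0\rho}\Big)
+\sum_{i=-1}^1\frac{\prod_l[\tau_l^\vee u_i/q]}{[q][u_i^2/q]}
\prod_{j\ne i}\frac{[tu_iu_j/q]}{[u_i/u_j]}\\
&\qquad+w^\vee(u_1)+w^\vee(1/u_1)-\{\eta t_0\}.
\end{align*}
The coefficient $c_+$ is the first one in the formula of Jing and
J\'ozefiak~\cite{JJ}. In type $C_n$ with $T=t$ we have $\al=t$ and
$(\tau_l^\vee)=(\pm1,\pm q^{1/2})$. Then $c_0=0$ and
\[c_-=\frac{t-1}{1-q}\,
\frac{1-q^{\la_1+\la_2-2}t^{2n}}{1-q^{\la_1+\la_2-1}t^{2n-1}},\]
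in agreement with Lassalle's formula~\cite[Theorem~5]{La2}.

\subsection{Symplectic characters}

At the \emph{symplectic point} $t=q$,
$(t_0,t_1,t_2,t_3)=(\pm q^{1/2},\pm q)$, the polynomial $Q_\la=P_\la$ is the
character of $Sp(2n)$, and $G_r=Q_{(r)}$ is the complete symmetric function
$h_r$ of the $x_i^{\pm1}$. Since $t^\vee=1$, the operator $L^\vee$ is a sum of
one-variable operators, and $\Phi_u^\vee=z^\nu\prod_i(1-z_i^{-2})^{-1}$. So
$\Psi_u$ is its leading monomial times
$\prod_{i<j}(1-z_j/z_i)(1-1/z_iz_j)$, and~\eqref{eqF} is Weyl's determinantal
formula in raising operator form.

\section{The case $k<n$}\label{secneg}

Fix $1\le k\le n$, and put $\mu_0=\infty$, $\mu_{n+1}=0$. The counterpart of
the basis of~\cite{LS2} is
\[\mathcal{B}_k=\{Q_{(r)}Q_\mu\ :\ \mu_k=\mu_{k+1},\quad
0\le r\le\mu_{k-1}-\mu_k\}.\]
This is a basis of $\mathcal{A}$, for generic parameters as well as at the
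symplectic point. Indeed the component of highest degree of $Q_{(r)}Q_\mu$ is
$g_r\mathcal{Q}_\mu$. By the Pieri formula of type $A$, it is a combination of
$\mathcal{Q}_\ga$ with $\ga_k-\ga_{k+1}\le r$. Equality holds for exactly one
$\ga$, obtained by adding $r$ to $\mu_k$, and its coefficient is non-zero.

The corollary of Theorem~\ref{theorec}, with $m+1=n$, is the expansion in
$\mathcal{B}_n$, since $\mu_m\ge\la_m-\|\ta\|\ge r$ in every term. Its
coefficients, like those of~\cite{LS2}, are sums of $q$-hypergeometric terms
over a fixed number of indices with linear bounds. Such sums are
$q$-holonomic, and remain so after an affine substitution of the
arguments~\cite{GL}. In particular, on any affine family with two parameters
they satisfy a non-trivial recurrence of the form~\eqref{eqhol} below. We show
that this fails for $k<n$.

Let $k<n$ and $p=2n$. For positive integers $A,B$ define the partition
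$\la$ by
\[\la_k=p(A+B)-(n+1-k),\qquad \la_{k+1}=pB-(n-k),\]
with $\la_i=\la_k+1$ for $i<k$, and $\la_i=0$ for $i>k+1$. Let $\mu$ be
obtained from $\la$ by replacing both $\la_k$ and $\la_{k+1}$ by $n+k$. Let
$c(A,B)$ be the coefficient of $Q_{(p-1)}Q_\mu$ in the expansion of $Q_\la$ in
$\mathcal{B}_k$.

\begin{Theorem}\label{theoneg}
Let $1\le k<n$.
\begin{enumerate}
\item[(i)] At the symplectic point, $c(A,B)=\pm1$ if $A$ is odd and prime to
$B$, and $c(A,B)=0$ otherwise.
\item[(ii)] For generic parameters there is no relation
\begin{equation}\label{eqhol}
\sum_{i,j=0}^MR_{ij}(q^A,q^B)\,c(A+i,B+j)=0,
\end{equation}
valid for all large $A$ and $B$, in which the $R_{ij}$ are real polynomials,
not all zero.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $l\in\Z^n$ let $\chi(l)=\det(x_j^{l_i}-x_j^{-l_i})/\delta(x)$. Thus
$Q_\la=\chi(l)$ for $l_i=\la_i+n+1-i$. Keep these values of $l_i$ for
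$i\ne k,k+1$, and write $\chi_{g,h}$ for $\chi(l)$ with
$(l_k,l_{k+1})=(g,h)$. Then $Q_\la=\chi_{p(A+B),pB}$ and $Q_\mu=\chi_{p+1,p}$.

Let $S_i$ increase $l_i$ by one. We claim that for $g,h\ge1$ the difference
$\chi_{h+g,h}-\chi_{h,h-g}$ is the coefficient of $y^{g-1}$ in
\begin{equation}\label{eqsymp}
(1-y^2)\,G(y)\prod_{i\ne k,k+1}(1-yS_i)(1-yS_i^{-1})\;
(\chi_{h+1,h}-\chi_{h,h-1}).
\end{equation}
To see this, use the Laplace expansion along rows $k,k+1$. For the columns
$j,j'$, the $2\times2$ minors of the two terms of
$\chi_{h+g,h}-\chi_{h,h-g}$ combine to
\[(\{x_j^g\}-\{x_{j'}^g\})\,(x_j^h-x_j^{-h})(x_{j'}^h-x_{j'}^{-h}).\]
The shift operator in~\eqref{eqsymp} multiplies the complementary minor by
$\prod_{i\ne j,j'}(1-yx_i)(1-y/x_i)$, which cancels the corresponding factors
of $G(y)$. So the claim follows from
\[\sum_{g\ge1}\frac{\{x_j^g\}-\{x_{j'}^g\}}{\{x_j\}-\{x_{j'}\}}\,y^{g-1}
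=\frac{1-y^2}{(1-yx_j)(1-y/x_j)(1-yx_{j'})(1-y/x_{j'})}.\]

Take $(g,h)=(pa,pb)$ with $a,b\ge1$ and $a+b\le A+B$. We obtain
\[\chi_{p(a+b),pb}=\chi_{pb,p(b-a)}+\Theta(a,b),\]
where $\Theta(a,b)$ is a combination of products $h_r\chi(l)$. In these,
$(l_k,l_{k+1})$ is $(pb+1,pb)$ or $(pb,pb-1)$, and
$pa-1-(2n-2)\le r\le pa-1$. Moreover $l_i\ge p(A+B)+1$ for $i<k$, and
$0\le l_i\le n-k$ for $i>k+1$. Hence each product is zero or, up to sign, an
element of $\mathcal{B}_k$ with the same $l_k$ and $l_{k+1}$. As $p>2n-2$, the
element $h_{p-1}Q_\mu$ occurs in $\Theta(a,b)$ only for $(a,b)=(1,1)$, and
then with coefficient $1$.

The term $\chi_{pb,p(b-a)}$ vanishes if $a=b$ or $a=2b$. Otherwise it equals
$\pm\chi_{p(a'+b'),pb'}$, where $a'+b'$ and $b'$ are the larger and the
smaller of $b$ and $|b-a|$. The step $(a,b)\mapsto(a',b')$ decreases $a+b$, and
preserves both $\gcd(a,b)$ and the parity of $a$. Starting from $(A,B)$, the
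process therefore stops at $(d,d)$ or $(2d,d)$, with $d=\gcd(A,B)$. It meets
$(1,1)$ if and only if $d=1$ and $A$ is odd, and then it does so once.

(ii) The $c(A,B)$ are rational functions of the six parameters. They are
finite at the symplectic point, because the eigenvalues of $L$ on
$\mathcal{A}$ remain distinct there and $\mathcal{B}_k$ remains a basis.
Suppose that~\eqref{eqhol} holds. By linear algebra we may assume that the
coefficients of the $R_{ij}$ are polynomials over $\mathbb{Q}(q^{1/2})$ in
$t,t_0,\ldots,t_3$. Specialize these five parameters one after the other,
each time dividing first by the highest common power of the linear factor
which is about to vanish. We get a non-trivial relation~\eqref{eqhol} at the
symplectic point.

Fix $(i_0,j_0)$. For the other pairs $(i,j)$ choose distinct primes
$\ell_{ij}>M+2$, and require that $\ell_{ij}$ divide $A+i$ and $B+j$. There are
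infinitely many such $A$ with $A+i_0$ odd. For each of them there are
infinitely many such $B$ with $B+j_0$ prime to $A+i_0$. This follows from the
Chinese remainder theorem, since no $\ell_{ij}$ can divide both numbers. For
these $(A,B)$, part (i) reduces~\eqref{eqhol} to $R_{i_0j_0}(q^A,q^B)=0$. Hence
$R_{i_0j_0}=0$ for every $(i_0,j_0)$, a contradiction.
\end{proof}

\section{Final remark}

Lassalle and Schlosser ask in~\cite[Section~6]{LS2} whether their formulas of
type $A$ can be freed from the condition $x_1\cdots x_{n+1}=1$ when $k<n$.
They can, provided that the lengths of the partitions are not bounded by $n$.

Let $\la$ be a partition, $k\ge1$, $r=\la_k-\la_{k+1}$ and
$n\ge\max(k,|\la|)$. For $\ta\in\N^{n-1}$ put
\[\mu=(\la_1+\ta_1,\ldots,\la_{k-1}+\ta_{k-1},\la_{k+1},\la_{k+1},
\la_{k+2}+\ta_k,\ldots,\la_{n+1}+\ta_{n-1}).\]
Theorem~4.2 of~\cite{LS2} gives explicit $c_\ta$ such that
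$\mathcal{P}_\la=\sum_{|\ta|\le r}c_\ta\,\mathcal{P}_{(r-|\ta|)}\mathcal{P}_\mu$
on $x_1\cdots x_{n+1}=1$. Both sides are homogeneous of degree $|\la|$, so the
identity holds for $n+1$ free variables. Since $n+1>|\la|$, it holds in the
ring of symmetric functions.

The lengths do have to grow in general. For $k=1$ the products
$\mathcal{P}_{(r)}\mathcal{P}_\mu$ with $\mu_1=\mu_2$ are linearly independent.
By the Pieri formula, for $n\ge2$ the expansion of
$\mathcal{P}_{(2,1^{n-1})}$ involves $\mu=(1^{n+1})$.

\section*{Appendix: A matrix inverse of type $BC$}

The proofs in~\cite{LS1,LS2} rest on a pair of mutually inverse matrices. Here
is its counterpart in our setting. For $\ba\in\Z^{m+1}$ write
$\ba=(\ba_0,\ba')$. We put $B_{\ta,j}=C_{\ta,j}=0$ for $j<\|\ta\|$.

\begin{Prop}
Let $u=(u_0,\ldots,u_m)$ be regular. The matrices
\[f_{\ba\ka}=C_{\ka'-\ba',\,\ba_0-\ka_0}(q^\ba u),\qquad
g_{\ka\ga}=\tilde B_{\ga'-\ka',\,\ka_0-\ga_0}(q^{-\ga}u^{-1}),\]
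indexed by $\Z^{m+1}$, are mutually inverse.
\end{Prop}

\begin{proof}
Both are unitriangular for the locally finite order in which $\ba\ge\ka$ means
$\ba_0-\ka_0\ge\|\ba'-\ka'\|$. By~\eqref{eqlead} and $\tilde\al=t/\al$, the
leading monomials of $\Psi_u$ and $\tilde\Phi_{u^{-1}}$ are inverse to each
other. Together with Lemma~\ref{lemadj} and the distinctness of the
eigenvalues, this shows that
$\CT(\Psi_{q^\ba u}\,\tilde\Phi_{q^{-\ga}u^{-1}})=\delta_{\ba\ga}$, in any
number of variables. Expand the first factor by~\eqref{eqPsi} and the second by
Theorem~\ref{theobr}. The same orthogonality in $m$ variables then gives
$\sum_\ka f_{\ba\ka}\,g_{\ka\ga}=\delta_{\ba\ga}$.
\end{proof}

The proof of Theorem~\ref{theorec} is valid for every $\la\in\Z^{m+1}$. So for
$u_i=\al t^{n-m-1+i}$ the entries $g_{\ka\ga}$ are, up to powers of $\eta$, the
coefficients in the expansion of $G_rQ_\mu$ in Koornwinder polynomials
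(compare~\cite{Mas}). In this sense Theorem~\ref{theorec} is the inverse of
the one-row Pieri formula.

\begin{thebibliography}{99}
\small

\bibitem{Ch} O. Chalykh, Macdonald polynomials and algebraic integrability,
Adv. Math. 166 (2002), 193--259.

\bibitem{CGR} L. Colmenarejo, L. Gagnon, A. Ram, Formulas for Koornwinder
polynomials, arXiv:2608.02810.

\bibitem{D} J. F. van Diejen, Self-dual Koornwinder--Macdonald polynomials,
Invent. Math. 126 (1996), 319--339.

\bibitem{DE} J. F. van Diejen, E. Emsiz, Branching formula for
Macdonald--Koornwinder polynomials, J. Algebra 444 (2015), 606--614,
arXiv:1408.2280.

\bibitem{FHNSS} B. Feigin, A. Hoshino, M. Noumi, J. Shibahara, J. Shiraishi,
Tableau formulas for one-row Macdonald polynomials of types $C_n$ and $D_n$,
arXiv:1412.8001.

\bibitem{GL} S. Garoufalidis, T. T. Q. L\^e, A survey of $q$-holonomic
functions, arXiv:1601.07487.

\bibitem{HNS} A. Hoshino, M. Noumi, J. Shiraishi, Some transformation formulas
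associated with Askey--Wilson polynomials and Lassalle's formulas for
Macdonald--Koornwinder polynomials, arXiv:1406.1628.

\bibitem{JJ} N. H. Jing, T. J\'ozefiak, A formula for two-row Macdonald
functions, Duke Math. J. 67 (1992), 377--385.

\bibitem{KNS} Y. Komori, M. Noumi, J. Shiraishi, Kernel functions for
difference operators of Ruijsenaars type and their applications, SIGMA 5
(2009), 054.

\bibitem{Ko} T. H. Koornwinder, Askey--Wilson polynomials for root systems of
type $BC$, Contemp. Math. 138 (1992), 189--204.

\bibitem{La1} M. Lassalle, Some conjectures for Macdonald polynomials of type
$B$, $C$, $D$, arXiv:math/0503149.

\bibitem{La2} M. Lassalle, An (inverse) Pieri formula for Macdonald polynomials
of type $C$, arXiv:0905.0412.

\bibitem{LS1} M. Lassalle, M. J. Schlosser, Inversion of the Pieri formula for
Macdonald polynomials, Adv. Math. 202 (2006), 289--325.

\bibitem{LS2} M. Lassalle, M. J. Schlosser, Recurrence formulas for Macdonald
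polynomials of type $A$, J. Algebraic Combin. 32 (2010), 113--131.

\bibitem{LeS} G. Letzter, J. V. Stokman, Macdonald difference operators and
Harish-Chandra series, arXiv:math/0701218.

\bibitem{Ma} I. G. Macdonald, Symmetric Functions and Hall Polynomials, second
edition, Clarendon Press, Oxford, 1995.

\bibitem{Mas} Y. Masuda, Kernel identities for van Diejen's $q$-difference
operators and transformation formulas for multiple basic hypergeometric
series, arXiv:1112.4230.

\bibitem{Mi} K. Mimachi, A duality of Macdonald--Koornwinder polynomials and
its application to integral representations, Duke Math. J. 107 (2001),
265--281.

\bibitem{NS} M. Noumi, J. Shiraishi, A direct approach to the bispectral
problem for the Ruijsenaars--Macdonald $q$-difference operators,
arXiv:1206.5364.

\bibitem{Ok} A. Okounkov, $BC$-type interpolation Macdonald polynomials and
binomial formula for Koornwinder polynomials, Transform. Groups 3 (1998),
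181--207.

\bibitem{Ra} E. M. Rains, $BC_n$-symmetric polynomials, Transform. Groups 10
(2005), 63--132.

\bibitem{Sa} S. Sahi, Nonsymmetric Koornwinder polynomials and duality, Ann. of
Math. 150 (1999), 267--282.

\bibitem{Sh} J. Shiraishi, A conjecture about raising operators for Macdonald
polynomials, arXiv:math/0503727.

\end{thebibliography}

\end{document}
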